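\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1} {\em #2}\par
  \noindent{\em Proof of Step #1}: }

\title{The invelope of integrated Brownian motion:\\
touch points and Markovian properties}
\author{Claude}
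\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The invelope is the process that governs the local limits of convex
regression and of convex and log-concave density estimation. We prove the
conjecture of Groeneboom, Jongbloed and Wellner that it touches integrated
Brownian motion only at isolated points, and we obtain an exact identity for
the intensity of these points. We also determine its Markovian structure. The
natural state vector is not a Markov process, but it becomes one when two
explicit scalar functions of the earlier touch points are added to it.
\end{abstract}

\bigskip
{\bf AMS Classification:} 60H10, 60J25, 60G55, 62G20

\section{Introduction}

Estimators of a function under a shape constraint usually have non-Gaussian
local limits, which are functionals of a two-sided standard Wiener process
$W$. When the constraint is monotonicity, the relevant functional is very well
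understood.

\begin{example}\label{ex-mon}
{\rm
The least squares estimator of an increasing function behaves locally like the
slope of the greatest convex minorant of $W(t)+t^2$. Groeneboom \cite{G89}
showed that the minorant has finitely many vertices in each bounded interval,
and that their position is a Markov process in the slope parameter. He also
wrote the density of the slope at the origin as a product of two factors, one
for each half-line. The intensity of the vertices is computed in \cite{G11}.
\qed}
\end{example}

The next constraint in order of difficulty is convexity, and here much less is
known.

\begin{example}\label{ex-conv}
{\rm
Set
\[
 V(t)=\int_0^tW(s)\,ds+t^4\ .
\]
Groeneboom, Jongbloed and Wellner \cite{GJW1} proved that there is a unique
process $H\ge V$ such that $H''$ is convex and $H'''$ increases only on the
set of {\em touch points}
\[
 S=\{t\in\R:\ H(t)=V(t)\}\ .
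\]
They called $H$ the {\em invelope} of $V$. The pair $(H''(0),H'''(0))$ gives
the limit law of the estimators of a convex regression function or density
\cite{GJW2}, and of the maximum likelihood estimator of a log-concave density
\cite{BRW}. The touch points next to the origin enter the confidence intervals
of Deng, Han and Sen \cite{DHS}.
\qed}
\end{example}

It was shown in \cite{GJW1} that $S$ is a closed set of Lebesgue measure zero,
and it was conjectured there that its points are isolated, so that $H$ is a
cubic spline. To our knowledge this has remained open, and no counterpart of
the Markovian description in Example \ref{ex-mon} has been found. Accounts of
the subject are given in \cite{GJ14} and \cite{GJ18}.

Both questions concern a stochastic boundary value problem. Put $X=H-V$,
$G(t)=H''(t)-12t^2$ and $\nu=dH'''$. Then
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
 X''=G-\dot W\ ,\quad G''=\nu-24\ ,\\[2mm]
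 X(\tau)=X'(\tau)=0\ ,\quad \tau\in S\ .
\end{array}
\right.
\end{equation}
Away from $S$ this is a linear system with additive noise and state vector
$Y=(X,X',G,G')$. On $S$ it is subject to lateral conditions. Such problems are
well understood when the points that carry the conditions are fixed.

\begin{example}\label{ex-af}
{\rm
Alabert and Ferrante \cite{AF} considered linear equations of any order, with
additive white noise and lateral conditions at finitely many given points. The
state vector has the Markov property at a time $a$ different from these points
exactly when no condition links the two sides of $a$. Their method is to split
the state at the cut into two parts $Z^1$ and $Z^2$. Solving the equation
separately on each side gives
\[
 Z^1=g_1(Z^2)\ ,\qquad Z^2=g_2(Z^1)\ ,
\]
with independent random maps $g_1$ and $g_2$. By a lemma of Alabert, Ferrante
and Nualart \cite{AFN}, conditional independence holds if and only if
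\begin{equation}\label{afdet}
 \det[\mathrm{I}-\nabla g_1\nabla g_2]
\end{equation}
factorises into a contribution from each side. In \cite{AF} this determinant
is a constant.
\qed}
\end{example}

No condition in (\ref{sys}) links two different points, so one might expect
$Y$ to be a Markov process. However, $S$ depends on the noise. Example
\ref{ex-af} then suggests the following plan:
\begin{enumerate}
\itemsep=-2pt
\item Find the derivative of the solution with respect to the noise.
\item Cut the line, and read the conditional independence properties off the
 determinant (\ref{afdet}).
\end{enumerate}

We carry out this plan here. The derivative turns out to be the orthogonal
projection onto the linear splines with knots in $S$ (Proposition
\ref{deriv}). Its trace counts the touch points and its determinant at a cut
gives the Markovian structure.

Our first main result (Theorem \ref{main1}) proves the conjecture: $S$ is
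locally finite, and its mean number of points per unit length is
\[
 \lambda=\tfrac43\Var H''(0)=96\,\E H(0)\ .
\]
The second (Theorem \ref{main2}) says that $Y$ is not a Markov process, not
even together with the time $a(t)$ elapsed since the last touch point. What is
missing is a single number $D(t)$, a continued fraction in the earlier gaps of
$S$, and $(Y,a,D)$ is a stationary Markov process. This follows from a product
formula for the law of $Y$ (Proposition \ref{product}), which also shows that
$(H,H',H'',H''')(0)$ has a density. We do not obtain this density, or the
number $\lambda$, in closed form.

Two further ideas are borrowed. Counting the kinks of a shape-constrained
estimator by Stein's identity \cite{St} is due, in finite dimension, to Meyer
and Woodroofe \cite{MW}. That the derivative of a solution of an obstacle
problem is given by another projection is a principle of Mignot \cite{Mi} and
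Haraux \cite{Ha}. Their results do not cover (\ref{sys}), and the lemma of
\cite{AFN} asks for more smoothness than we have, so we give direct proofs.

In Section 2 we define solutions on the line and on half-lines and derive some
estimates. Section 3 deals with the touch points and with the derivative of
the solution. Section 4 contains the results on conditional independence.

\section{A linear system with free lateral conditions}

This section contains the definition of a solution, a comparison inequality
which implies uniqueness, and the facts about the law of the solution that we
need later.

\subsection{Statement of the problem and definition of a solution}

We take $W$ to be the coordinate process on the space $\Omega$ of continuous
functions on $\R$ that vanish at zero, with the Wiener measure $P$. The inner
product and norm of $L^2$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. For
$h\in L^2(\R)$ with compact support, write
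\[
 w^h(t)=w(t)+\int_0^th(s)\,ds\ ,\qquad W(h)=\int h\,dW\ .
\]
The law of $W^h$ is equivalent to $P$, by the Cameron--Martin theorem. The
only fact about the invelope that we take from the literature is the
following.

\begin{thm}\label{gjw}
(Groeneboom, Jongbloed, Wellner \cite[Theorem 2.1]{GJW1}).
There is an almost surely unique random function $H$, which is a function of
$W$, such that $H\ge V$, $H$ has a convex second derivative, and
$\int_\R(H-V)\,dH'''=0$.
\qed
\end{thm}

\begin{de}\label{sol}
{\rm
Let $I$ be $\R$ or a closed half-line, and let $w$ be continuous on $I$. A
{\em solution on $I$ driven by $w$} is a pair $z=(x,g)\in C^1(I)\times C(I)$
such that:
\begin{description}
\itemsep=-2pt
\item[(S1)] $x\ge0$, and $x'(t)-x'(s)=\int_s^tg(r)\,dr-(w(t)-w(s))$ for
 $s,t\in I$.
\item[(S2)] $g(t)+12t^2$ is convex, with a finite one-sided derivative at the
 endpoint of $I$ if there is one.
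\item[(S3)] The measure $\nu=g''+24$ on the interior of $I$ satisfies
 $\int x\,d\nu=0$.
\end{description}
The solution is {\em tempered} if, for some $C$, the set of integers $n$ with
$|x|+|x'|+|g|\le C$ on $[n,n+1]$ has lower density greater than $1/2$ at each
infinite end of $I$. Its {\em touch points} are the zeros of $x$. If $I$ is a
half-line, the value of $(g,g')$ at the endpoint is the {\em datum} of $z$.
\qed}
\end{de}

At interior points, $g'$ denotes the right derivative. Every point of
$\supp\nu$ is a touch point, and $x'=0$ at every interior touch point. For a
tempered solution, $\supp\nu$ is unbounded at each infinite end of $I$, since
otherwise $g$ would eventually be a parabola.

Theorem \ref{gjw} says that $(X,G)$ is the unique solution on $\R$ driven by
$W$. Conditions (S1)--(S3) are invariant under time shifts, so $(X,G)$
commutes with the shifts of $W$. Hence $Y$ is stationary and ergodic, and
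$(X,G)$ is almost surely tempered by Birkhoff's theorem. The conditions are
also invariant under the reflection that replaces $x(t),g(t),w(t)$ by
$x(-t),g(-t),-w(-t)$, which preserves $P$.

\subsection{A comparison result}

\begin{lm}\label{comp}
Let $(x_1,g_1)$ and $(x_2,g_2)$ be tempered solutions on $I$, driven by $w$
and $w^h$, where $h\in L^2$ has compact support. If $I$ is a half-line, assume
that they have the same datum. Then $u=g_2-g_1$ belongs to $L^2(I)$ and
\begin{equation}\label{mono}
 \|u\|^2\le\la h,u\ra\ .
\end{equation}
If $h=0$, the two solutions coincide.
\end{lm}

\pf
Put $v=x_2-x_1$ and $B=uv'-u'v$. We have $v''=u-h$, and by (S3)
\[
 v\,(d\nu_2-d\nu_1)=-x_2\,d\nu_1-x_1\,d\nu_2\le0\ .
\]
Therefore
\begin{equation}\label{dB}
 dB=u(u-h)\,dt-v\,(d\nu_2-d\nu_1)\ge u(u-h)\,dt\ .
\end{equation}
Suppose that $I$ is unbounded to the right. Then $B$ is non-decreasing to the
right of $\supp h$. Let $\eta$ be a smooth probability density supported in
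$[0,1]$, and $\eta_n=\eta(\cdot-n)$. For large $n$,
\[
 B(n)\le\int\eta_nB\,dt=\int u\,(2\eta_nv'+\eta_n'v)\,dt\ .
\]
There are infinitely many $n>0$ for which both solutions obey the bound of
Definition \ref{sol} on $[n,n+1]$. For these,
\[
 B(n)\le C'\|u\|_{L^2[n,n+1]}\le C''\ .
\]
So $B(+\infty)<\infty$, and (\ref{dB}) shows that $u$ is square integrable
near $+\infty$. The same bound now gives $B(+\infty)\le0$. Symmetrically,
$B(-\infty)\ge0$ if $I$ is unbounded to the left. At a finite endpoint $B$
tends to zero, because the data agree. Integrating (\ref{dB}) over $I$ gives
(\ref{mono}).

If $h=0$, then $u=0$ and $\nu_1=\nu_2$. The function $v$ is affine and
vanishes on the unbounded set $\supp\nu_1$, so $v=0$.
\qed

The pairs formed by a driving path and a tempered solution make up a Borel
set. By uniqueness and the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, the
tempered solution is a Borel function of $w$ (and of the datum, on a
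half-line), defined on a Borel set. From now on $(X,G)$ denotes this function
for $I=\R$. Its domain $\Omega_0$ has probability one.

Two perturbations of a tempered solution $(x,g)$ on $\R$ can be checked
directly from Definition \ref{sol}:
\begin{description}
\itemsep=-2pt
\item[(P1)] Let $\cV$ be the vector space of continuous functions $\varphi$
 with compact support such that $\varphi''=\psi\nu$ for a bounded $\psi$. If
 $\varphi\in\cV$ and $|\varepsilon|$ is small, then $(x,g+\varepsilon\varphi)$
 is the tempered solution driven by $w^{\varepsilon\varphi}$.
\item[(P2)] Let $\varphi\ge0$ be smooth with compact support, and
 $\nu(\supp\varphi)=0$. For $\varepsilon>0$, the pair
 $(x+\varepsilon\varphi,g)$ is the tempered solution driven by
 $w^{-\varepsilon\varphi''}$.
\end{description}

\subsection{On the law of the solution}

\begin{lm}\label{moments}
The variable $\sup_{|t|\le1}|Y(t)|$ has moments of all orders.
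\end{lm}

\pf
Let $h\in L^2$ have compact support and put $F=\la G,h\ra$. By (\ref{mono}),
\[
 |F(W^k)-F(W)|\le\|h\|\,\|k\|\quad\mbox{a.s.}
\]
for each compactly supported $k\in L^2$. Take an orthonormal basis $(e_j)$ of
compactly supported functions, and let $F_M$ be $F$ truncated at $\pm M$. The
conditional expectation of $F_M$ given $W(e_1),\dots,W(e_n)$ is a
$\|h\|$-Lipschitz function of these variables. Gaussian concentration and
martingale convergence give
\[
 P\{|F_M-\E F_M|>r\}\le2e^{-r^2/(2\|h\|^2)}\ .
\]
Since $F$ is finite, $\E F_M$ stays bounded as $M\to\infty$, and $F$ has
Gaussian tails.

The convex function $f=G+12t^2$ takes the value $m_j=\int_j^{j+1}f$ somewhere
in $[j,j+1]$. Comparing slopes of chords, we can bound $|f|+|f'|$ on $[-1,1]$
by a constant times $\sum_{|j|\le4}|m_j|$. This proves the claim for $G$ and
$G'$.

Let $\sigma$ be the first point of $\supp\nu$ in $[0,\infty[$. If $\sigma>n$,
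then $G'(n)-G'(0)=-24n$. By stationarity, $\sigma$ has moments of all orders.
Integrating (S1) from $\sigma$, where $X=X'=0$, we get
\[
 \sup_{|t|\le1}(|X|+|X'|)\le C(\sigma+2)^2\sup_{|t|\le\sigma+1}(|G|+|W|)\ .
\]
To conclude, split according to the integer part of $\sigma$ and use the
Cauchy--Schwarz inequality.
\qed

Touch points are exceptional times for the noise. Define
\[
 \cE(w)=\Big\{t:\ \limsup_{s\downarrow0}\frac1{s^2}
 \int_0^s\big(w(t+r)-w(t)\big)\,dr<+\infty\Big\}\ .
\]
Notice that $\cE(w^h)=\cE(w)$ when $h$ is bounded.

\begin{lm}\label{exc}
Every interior touch point of a solution driven by $w$ belongs to $\cE(w)$.
For each $t$ we have $P\{t\in\cE(W)\}=0$, and so $\cE(W)$ almost surely has
Lebesgue measure zero.
\end{lm}

\pf
At an interior touch point $t$,
\[
 0\le x(t+s)=O(s^2)-\int_0^s\big(w(t+r)-w(t)\big)\,dr\ .
\]
For fixed $t$, the quotient in the definition of $\cE(W)$ is a centred
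Gaussian variable with variance $1/(3s)$. Its upper limit is therefore
$+\infty$ with probability at least $1/2$, and hence almost surely by
Blumenthal's law.
\qed

Fix a smooth even probability density $\rho$ supported in $[-1,1]$. For
$0<\delta<1$ put $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. Set
\[
 \alpha=\E[G(0)^2]\ ,\qquad\beta=24\,\E X(0)\ .
\]

\begin{lm}\label{ident}
We have $\E G(0)=0$ and $\alpha=3\beta$. Moreover,
$\E[\la G,\rho_\delta\ra W(\rho_\delta)]$ is at most $\alpha+\beta$, and it
tends to $\alpha+\beta$ as $\delta\to0$.
\end{lm}

\pf
The first claim follows by taking expectations in (S1). Let now $U$ be a $C^2$
process, jointly stationary with $Y$, such that
$\sup_{[0,1]}(|U|+|U'|+|U''|)$ is square integrable. The increment of
$GU'-G'U$ over $[0,1]$ has mean zero, that is,
\begin{equation}\label{parts}
 \E[G(0)U''(0)]=\E\int_0^1U\,d\nu-24\,\E U(0)\ .
\end{equation}

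For $\kappa>0$, let $(X_\kappa,G_\kappa)$ be the solution driven by the Wiener
process $\kappa^{-1/2}W(\kappa\,\cdot)$. Put
\[
 \tilde X(t)=\kappa^{3/2}X_\kappa(t/\kappa)\ ,\qquad
 \tilde G(t)=\kappa^{-1/2}G_\kappa(t/\kappa)\ .
\]
This pair satisfies (S1) with $w=W$ and commutes with the shifts of $W$. Hence
$U=\tilde X-X$ is admissible in (\ref{parts}), with $U''=\tilde G-G$, and
$U\ge0$ on $\supp\nu$. We obtain
\[
 \tfrac12\E[\tilde G(0)^2]-\tfrac12\E[G(0)^2]
 \ge\E[G(0)U''(0)]\ge-24\,\E U(0)\ .
\]
This says that $\kappa^{-1}\alpha/2+\kappa^{3/2}\beta$ is smallest at
$\kappa=1$. Differentiating, $\alpha=3\beta$.

Finally, (S1) gives $W(\rho_\delta)=(G*\rho_\delta)(0)-(X*\rho_\delta)''(0)$.
Using stationarity and (\ref{parts}) with $U=X*\rho_\delta*\rho_\delta$,
\[
 \E[\la G,\rho_\delta\ra W(\rho_\delta)]
 =\E[(G*\rho_\delta)(0)^2]+\beta-\E\int_0^1U\,d\nu\ .
\]
The first term on the right is at most $\alpha$ and tends to $\alpha$. On
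$[0,1]\cap\supp\nu$ we have $0\le U\le2\delta\sup_{[-2,3]}|X'|$, so the last
expectation is non-negative and tends to zero by Lemma \ref{moments}.
\qed

\section{The touch points and the derivative of the solution}

We can now state the first main result.

\begin{thm}\label{main1}
Almost surely, $S$ has finitely many points in every bounded interval, and
$H'''$ has a positive jump at each of them. In particular, $H$ is a cubic
spline with set of knots $S$. For every bounded interval $I$,
\[
 \E\,\#(S\cap I)=\lambda|I|\ ,\qquad\mbox{where}\quad
 \lambda=\tfrac43\Var H''(0)=96\,\E H(0)\ .
\]
Moreover, $\#(S\cap[0,L])/L\to\lambda$ almost surely as $L\to\infty$.
\end{thm}

The idea is that, by (P1), the derivative of $G$ with respect to the noise
acts as the identity on $\cV$, so that its trace bounds the number of points
of $\supp\nu$. On the other hand, the mean trace can be computed by Gaussian
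integration by parts. This gives finiteness in Proposition \ref{finite}. Once
finiteness is known we can identify the derivative (Proposition \ref{deriv}),
and the bound becomes an equality.

Fix a sequence $\varepsilon_n\downarrow0$. For bounded $h$ with compact
support, define almost surely
\[
 \Delta_nh=\frac{G(W^{\varepsilon_nh})-G(W)}{\varepsilon_n}\ .
\]
By (\ref{mono}), $0\le\la\Delta_nh,h\ra\le\|h\|^2$. The Cameron--Martin formula
and Lemma \ref{moments} give
\begin{equation}\label{stein}
 \lim_n\E\la\Delta_nh,h\ra=\E[\la G,h\ra W(h)]\ .
\end{equation}
We write $\rho_{\delta,t}=\rho_\delta(\cdot-t)$.

\begin{pr}\label{finite}
For every bounded open interval $I$,
\[
 \E\,\#(I\cap\supp\nu)\le2+(\alpha+\beta)|I|\ .
\]
Moreover, $S=\supp\nu$ almost surely.
\end{pr}

\pf
Let $\varphi\in\cV$ and $d=\Delta_nh$. For large $n$ we can apply (\ref{mono})
to the solution given by (P1), with $\varepsilon=\varepsilon_n$, and to the
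solution driven by $W^{\varepsilon_nh}$. The result is
$\|d-\varphi\|^2\le\la h-\varphi,d-\varphi\ra$, and hence
\[
 \la d,h\ra\ge\|d\|^2-\la d,\varphi\ra+\la h,\varphi\ra
 \ge\la h,\varphi\ra-\tfrac14\|\varphi\|^2\ .
\]
The argument is pathwise, so $\varphi$ may depend on $W$. If
$\varphi_1,\dots,\varphi_m\in\cV$ are orthonormal, the choice
$\varphi=2\sum_j\la h,\varphi_j\ra\varphi_j$ yields
\begin{equation}\label{lower}
 \liminf_n\la\Delta_nh,h\ra\ge\sum_{j=1}^m\la h,\varphi_j\ra^2\ .
\end{equation}
Denote by $L_\delta(t)$ the left-hand side for $h=\rho_{\delta,t}$. It is
jointly measurable in $(t,w)$. By Fatou's lemma, (\ref{stein}), stationarity
and Lemma \ref{ident}, $\E L_\delta(t)\le\alpha+\beta$.

Suppose that $I$ contains $m+2$ points of $\supp\nu$. Choose $m+2$ disjoint
subintervals of $I$ of positive $\nu$-measure, and consider the functions
$\psi$ that are constant on each of them and vanish elsewhere. Those with
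$\int\psi\,d\nu=\int t\psi\,d\nu=0$ form a space of dimension at least $m$.
Each of them gives an element
\[
 \varphi(t)=\int(t-s)_+\psi(s)\,\nu(ds)
\]
of $\cV$ supported in $I$, and the correspondence is injective. So there are
$m$ orthonormal elements of $\cV$ supported in $I$, and by (\ref{lower})
\[
 \int_IL_\delta(t)\,dt\ge\sum_{j=1}^m\int_I(\varphi_j*\rho_\delta)^2\,dt
 \longrightarrow m\qquad(\delta\to0)\ .
\]
Thus $\#(I\cap\supp\nu)\le2+\liminf_k\int_IL_{1/k}(t)\,dt$ almost surely.
Fatou's lemma gives the first claim.

For the second, let $J$ and $J'$ be compact intervals with rational endpoints,
with $J$ in the interior of $J'$. Take a smooth $\varphi\ge0$ supported in
$J'$ and equal to $1$ on $J$. Consider the event
\[
 A=\{w\in\Omega_0:\ \nu(J')=0,\ \min\nolimits_JX=0\}\ .
\]
By (P2), if $w\in A$ then $w^{-\varepsilon\varphi''}\notin A$ for all
$\varepsilon>0$. So $A$ meets each line in this Cameron--Martin direction in at
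most one point, and $P(A)=0$. If $S\ne\supp\nu$, then one of these countably
many events occurs.
\qed

Let $\cS$ be the space of continuous functions in $L^2(\R)$ that are affine
between consecutive points of $S$. An affine function with end values $c,c'$
on an interval of length $\ell$ has squared norm
\begin{equation}\label{elem}
 \frac\ell3\,(c^2+cc'+c'^2)\in
 \Big[\frac\ell6(c^2+c'^2),\ \frac\ell2(c^2+c'^2)\Big]\ .
\end{equation}
It follows that $\cS$ is closed, and that its compactly supported elements are
dense in it. We denote by $\Pi$ the orthogonal projection onto $\cS$.

\begin{pr}\label{deriv}
Let $h$ be bounded with compact support. For almost every $w$, the map
$r\mapsto G(w^{rh})-G(w)$ extends to a Lipschitz map from $\R$ to $L^2(\R)$,
whose derivative at $r=0$ is $\Pi h$.
\end{pr}

\pf
We mark with a superscript $r$ the objects driven by $w^{rh}$. For almost
every $w$, the set $\cE(w)$ is Lebesgue-null and, for almost every $r$, we have
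$w^{rh}\in\Omega_0$ and $S^r=\supp\nu^r$ is locally finite. Fix such a $w$. The
Lipschitz extension exists by (\ref{mono}). Since it takes values in a Hilbert
space, it has a derivative $u=u^r\in L^2$ at almost every $r$. As the law of
$W^{rh}$ is equivalent to $P$, it is enough to prove that $u=\Pi^rh$ for almost
every $r$.

\step{1}{The function $u$ is affine between consecutive points of $S^r$, and
$u-h$ is orthogonal to $\cS^r$.}
Let $\varepsilon\to0$ through values for which $w^{(r+\varepsilon)h}\in\Omega_0$,
and put $v=X^{r+\varepsilon}-X^r$. Then
\[
 v''=G^{r+\varepsilon}-G^r-\varepsilon h=O(\varepsilon)\quad\mbox{in }L^2\ .
\]
Let $\tau\in S^r$. Since $\nu^{r+\varepsilon}\to\nu^r$ in the sense of
distributions, there is a point $\tau'\in\supp\nu^{r+\varepsilon}$ with
$\tau'\to\tau$. We have $v(\tau)\ge0\ge v(\tau')$, so $v$ has a zero at distance
$o(1)$ from $\tau$. Applying this to two different touch points and using
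Rolle's theorem, we find that $v$ and $v'$ are $O(\varepsilon)$, locally
uniformly. Consequently $v(\tau)=o(\varepsilon)$ for every $\tau\in S^r$.

On a compact interval disjoint from $S^r$ we now have $X^{r+\varepsilon}>0$ for
small $\varepsilon$. So $G^{r+\varepsilon}-G^r$ is affine there, and so is $u$.
If $\varphi\in\cS^r$ has compact support, then $\la v'',\varphi\ra$ is a fixed
finite linear combination of the values $v(\tau)$, $\tau\in S^r$. Dividing by
$\varepsilon$ gives $\la u-h,\varphi\ra=0$.

\step{2}{For almost every $r$, the function $u$ has no jump at the points of
$S^r$.}
Take open intervals $J$ and $J'$ with rational endpoints and $\bar J\subset J'$,
and a smooth $\chi$, supported in $J'$ and equal to $1$ on $J$. The functions
\[
 m_j(r)=\int t^j\chi\,d\nu^r=\la G^r,(t^j\chi)''\ra+24\int t^j\chi\,dt\ ,
 \qquad j=0,1,
\]
are Lipschitz. Let $A$ be the set of those $r$ for which $S^r=\supp\nu^r$ and
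$S^r\cap J'$ consists of a single point $\tau(r)$, lying in $J$. On $A$ we have
$m_0>0$ and $m_1/m_0=\tau(r)\in\cE(w)$, by Lemma \ref{exc}.

The derivative of a locally Lipschitz function of one variable vanishes almost
everywhere on the preimage of a null set. Hence $m_1'=\tau m_0'$ almost
everywhere on $A$, that is,
\[
 \la u,((t-\tau)\chi)''\ra=0\ .
\]
Since $u$ is affine on both sides of $\tau$ in $J'$, the left-hand side equals
$u(\tau-)-u(\tau+)$. Every isolated point of $S^r$ is covered by one of the
countably many pairs $J,J'$.

\medskip
By the two steps, $u\in\cS^r$ and $u-h\perp\cS^r$. Thus $u=\Pi^rh$.
\qed

\noindent{\em Proof of Theorem \ref{main1}}:
The assertions on the paths follow from Proposition \ref{finite}, because an
isolated point of $\supp\nu$ is an atom of $\nu$. By stationarity,
$\E\,\#(S\cap I)=\lambda|I|$ for some $\lambda$, and taking long intervals in
Proposition \ref{finite} gives $\lambda\le\alpha+\beta$.

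By Proposition \ref{deriv}, (\ref{stein}) and dominated convergence,
\[
 \E\|\Pi\rho_\delta\|^2=\E[\la G,\rho_\delta\ra W(\rho_\delta)]\ .
\]
Let $I'=[-1,L+1]$. The restrictions to $I'$ of the elements of $\cS$ form a
subspace of $L^2(I')$ of dimension at most $\#(S\cap I')+2$. Let $(e_j)$ be an
orthonormal basis of it. For $t\in[0,L]$ the function $\rho_{\delta,t}$ is
supported in $I'$, so
\[
 \|\Pi\rho_{\delta,t}\|^2
 =\sup_{\varphi\in\cS,\ \|\varphi\|\le1}\la\varphi,\rho_{\delta,t}\ra^2
 \le\sum_j(e_j*\rho_\delta)(t)^2\ .
\]
Integrate over $[0,L]$, use $\|e_j*\rho_\delta\|\le1$ and take expectations:
\[
 L\,\E\|\Pi\rho_\delta\|^2\le\lambda(L+2)+2\ .
\]
Letting $L\to\infty$ and then $\delta\to0$, we get $\alpha+\beta\le\lambda$ from
Lemma \ref{ident}. By the same lemma, $\lambda=\alpha+\beta=\frac43\alpha=4\beta$.
It remains to note that $G(0)=H''(0)$ is centred and that $X(0)=H(0)$. The
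last assertion is the ergodic theorem.
\qed

\section{Markovian properties of the invelope}

We cut the line at the origin, which by Lemma \ref{exc} is almost surely not a
touch point. To state the result we need some quantities attached to each
side.

\begin{de}\label{regular}
{\rm
A tempered solution on $\R$, on $]-\infty,0]$ or on $[0,\infty[$ is
{\em regular} if its set of touch points is locally finite and does not
contain $0$. For such a solution we write $y(z)=(x,x',g,g')(0)$.

If $z_-$ is a regular solution on $]-\infty,0]$, let $-a$ be its last touch
point, and
\[
 D_-=\inf\int_{-\infty}^{-a}\varphi^2\,dt\ ,
\]
where $\varphi$ ranges over the continuous functions with $\varphi(-a)=1$ that
are affine between consecutive touch points. For a regular solution $z_+$ on
$[0,\infty[$, the first touch point $b$ and the number $D_+$ are defined
symmetrically.
\qed}
\end{de}

Let $a(t)$, $b(t)$ and $D(t)$ be the values of $a$, $b$ and $D_-$ for the
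solution $(X,G)$ shifted by $t$. The process $D$ is constant between touch
points. Minimising over the value of $\varphi$ at the previous touch point,
with the help of (\ref{elem}), we see that at the end of a gap of length $\ell$
it jumps from $D$ to
\begin{equation}\label{ric}
 R(\ell,D)=\min_c\Big[Dc^2+\frac\ell3(c^2+c+1)\Big]
 =\frac{\ell\,(\ell+4D)}{4\,(\ell+3D)}\ .
\end{equation}
In particular $D>0$. The second main result is the following.

\begin{thm}\label{main2}
Let $\mathcal F_-=\sigma\{Y(t),\ t\le0\}$ and
$\mathcal F_+=\sigma\{Y(t),\ t\ge0\}$.
\begin{description}
\itemsep=-2pt
\item[(i)] $\mathcal F_-$ and $\mathcal F_+$ are conditionally independent
 given $(Y(0),a(0),D(0))$, and $(Y,a,D)$ is a stationary Markov process.
\item[(ii)] $\mathcal F_-$ and $\mathcal F_+$ are not conditionally independent
 given $(Y(0),a(0))$. Neither $Y$ nor $(Y,a)$ is a Markov process.
\end{description}
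\end{thm}

As in Example \ref{ex-af}, we split the state at the cut into two parts,
\[
 p=(g(0),g'(0))\ ,\qquad\zeta=(x'(0),-x(0))\ ,
\]
and we identify $y$ with $(\zeta,p)$. Each half-line problem gives $\zeta$ as a
function of $p$ and of its own noise, and the true state is the one at which
the two functions agree. Their derivatives are, formally, $Q_-$ and $-Q_+$,
where $Q_\pm$ are the matrices of the positive definite forms in
$q=(q_0,q_1)$ given by
\begin{align*}
 q\cdot Q_-q&=\int_{-a}^0(q_0+q_1t)^2\,dt+D_-(q_0-q_1a)^2\ ,\\
 q\cdot Q_+q&=\int_0^b(q_0+q_1t)^2\,dt+D_+(q_0+q_1b)^2\ .
\end{align*}
Up to the one-sided factor $\det Q_-$, the determinant (\ref{afdet}) is then
\[
 K(z_-,z_+)=\det(Q_-+Q_+)\ .
\]
Proposition \ref{product} shows that $K$ is indeed the only coupling between
the two sides once $y$ is given. This implies (i). Proposition \ref{nofactor}
shows that $K$ does not factorise, which gives (ii).

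To compute $K$, put $\ell=a+b$ and use the coordinates
$(q_0-q_1a,\,q_0+q_1b)$. This change of coordinates has determinant $\ell$, so
(\ref{elem}) gives
\begin{equation}\label{K}
\begin{split}
 K&=\ell^2\Big[\Big(\frac\ell3+D_-\Big)\Big(\frac\ell3+D_+\Big)
 -\frac{\ell^2}{36}\Big]\\
 &=\ell^2\Big(\frac\ell3+D_+\Big)\big(D_-+R(\ell,D_+)\big)\ .
\end{split}
\end{equation}

Denote by $z_-(p,w)$ and $z_+(p,w)$ the tempered solutions on $]-\infty,0]$ and
$[0,\infty[$ with datum $p$ and driven by $w$, when they exist. Let $M_\pm$ be
the image of $dp\otimes P$ under $z_\pm$, restricted to the set where this
solution exists and is regular. Thus $M_\pm$ is defined by the noise on one
half-line only.

\begin{pr}\label{product}
There are finite measures $M_\pm^y$, depending measurably on $y\in\R^4$ and
carried by $\{y(z_\pm)=y\}$, such that $M_\pm=\int M_\pm^y\,dy$. The variable
$a$ has no atoms under $M_-^y$, and $b$ has no atoms under $M_+^y$. The joint
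law of the restrictions $z_-$ and $z_+$ of $(X,G)$ to the two half-lines is
\begin{equation}\label{law}
 \int_{\R^4}dy\ K(z_-,z_+)\,M_-^y(dz_-)\,M_+^y(dz_+)\ .
\end{equation}
\end{pr}

\pf
Fix $\varepsilon>0$. For $\xi\in\R^2$, let $h_\xi$ be the function that is affine
on $[0,\varepsilon]$, vanishes elsewhere, and satisfies
$(\int h_\xi\,dt,\int th_\xi\,dt)=\xi$. The vector
\[
 \Xi=\Big(\int_0^\varepsilon dW,\ \int_0^\varepsilon t\,dW\Big)
\]
has a positive Gaussian density $\gamma$. On $[0,\infty[$ we can write
$W=W_\circ^{h_\Xi}$, where $W_\circ$ has the same increments as $W$ on
$[\varepsilon,\infty[$, and
$\int_0^\varepsilon dW_\circ=\int_0^\varepsilon t\,dW_\circ=0$. The three objects
$\Xi$, $W_\circ$ and $W_-=W|_{]-\infty,0]}$ are independent.

In Step 1 we construct the measures $M^y_\pm$. Step 2 writes the matching of
the two sides as an equation for $\Xi$, and Step 3 computes its Jacobian. In
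Step 4 we change variables.

\step{1}{The measures $M_\pm^y$ exist and have the stated properties.}
Call $(p,W_\circ,\xi)$ {\em good} if $z_+(p,W_\circ^{h_\xi})$ exists, is regular
and has $b>\varepsilon$. In that case $g(t)=p_0+p_1t-12t^2$ on $[0,\varepsilon]$.
The restriction to $[\varepsilon,\infty[$ is then a tempered solution whose
datum is determined by $p$. By Lemma \ref{comp}, it depends on $(p,W_\circ)$
only. Integrating (S1) over $[0,\varepsilon]$ against $1$ and $t$, we get
\begin{equation}\label{zeta}
 \zeta=\Phi(p,W_\circ)+\xi\ ,
\end{equation}
where
\[
 \Phi(p,W_\circ)=\Big(x'(\varepsilon)-\int_0^\varepsilon g\,dt\ ,\ \
 \varepsilon x'(\varepsilon)-x(\varepsilon)-\int_0^\varepsilon tg\,dt\Big)\ .
\]
The function $\Phi$ is Borel, and it is defined whenever the problem on
$[\varepsilon,\infty[$ has a tempered solution. For $y=(\zeta,p)$ and $F\ge0$,
set
\[
 M^{y,\varepsilon}(F)=\E\Big[\gamma(\xi)\,F\big(z_+(p,W_\circ^{h_\xi})\big)\,
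 \mathbf 1_{\{(p,W_\circ,\xi)\ {\rm good}\}}\Big]\ ,\qquad
 \xi=\zeta-\Phi(p,W_\circ)\ ,
\]
with the integrand equal to zero where $\Phi$ is not defined. This measure is
carried by $\{y(z_+)=y,\ b>\varepsilon\}$. Changing variables from $\zeta$ to
$\xi$ shows that $\int M^{y,\varepsilon}dy$ is the restriction of $M_+$ to
$\{b>\varepsilon\}$. Under $M^{y,\varepsilon}$ the point $b$ lies in
$\cE(W_\circ)\,\cap\,]\varepsilon,\infty[$, so it has no atoms, by Lemma
\ref{exc}.

Let $B_n=\{1/n<b\le1/(n-1)\}$, with $1/0=\infty$, and define
\[
 M_+^y=\sum_{n\ge1}\mathbf 1_{B_n}M^{y,1/n}\ .
\]
For each $p$, the total mass of $M_+^{(\zeta,p)}$ has integral at most $1$ with
respect to $\zeta$. It is therefore finite for almost every $y$, and we put
$M_+^y=0$ for the other values. The measures $M_-^y$ are obtained by
reflection.

\step{2}{Fix $(W_-,W_\circ)$. Let $O$ be the set of $\xi$ for which the path
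formed by $W_-$ and $W_\circ^{h_\xi}$ drives a regular solution on $\R$ with
$b>\varepsilon$, and let $T(\xi)$ be the value of $p$ for this solution. Then
$T$ is injective on $O$, with inverse
\begin{equation}\label{match}
 \xi(p)=\zeta\big(z_-(p,W_-)\big)-\Phi(p,W_\circ)\ .
\end{equation}
The set $T(O)$ consists of those $p$ for which $z_-(p,W_-)$ exists and is
regular, $\Phi(p,W_\circ)$ is defined, and $(p,W_\circ,\xi(p))$ is good.}
If $\xi\in O$ and $p=T(\xi)$, the restrictions of the solution to the two
half-lines are $z_-(p,W_-)$ and $z_+(p,W_\circ^{h_\xi})$, by Lemma \ref{comp}.
They have the same $\zeta$, so (\ref{zeta}) gives $\xi=\xi(p)$, and $p$ has the
listed properties.

Conversely, let $p$ have these properties and put $\xi=\xi(p)$. The two
half-line solutions have the same $p$ and, by (\ref{zeta}), the same $\zeta$.
Together they form a regular solution on $\R$. So $\xi\in O$ and $T(\xi)=p$.

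\step{3}{For almost every $(W_-,W_\circ)$, the map $T$ has a Lipschitz extension
to $\R^2$, and $\nabla T=(Q_-+Q_+)^{-1}$ almost everywhere on $O$.}
For every $\xi$ for which a tempered solution on $\R$ exists, let $T(\xi)$ be the
pair of coefficients of the projection of $G+12t^2$ onto the span of $1$ and
$t$ in $L^2[0,\varepsilon]$. This agrees with the previous definition on $O$.
It is defined for almost every $\xi$ and is Lipschitz by (\ref{mono}), so it
extends to $\R^2$.

Let $\eta$ be a coordinate vector of $\R^2$. By Proposition \ref{deriv} and
Fubini's theorem, for almost every $\xi\in O$ the derivative of $T$ in the
direction $\eta$ is $q=(u(0),u'(0))$, where $u=\Pi h_\eta$. Every
$\varphi\in\cS$ is affine on $[0,\varepsilon]$, and therefore
\begin{equation}\label{normal}
 \la u,\varphi\ra=\la h_\eta,\varphi\ra=\eta\cdot(\varphi(0),\varphi'(0))\ ,
 \qquad\varphi\in\cS\ .
\end{equation}
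For $q'\in\R^2$, let $\varphi_{q'}$ be the element of $\cS$ of least norm with
$(\varphi(0),\varphi'(0))=q'$. It is linear in $q'$, and by the definition of
$D_\pm$ its squared norm is $q'\cdot(Q_-+Q_+)q'$. By (\ref{normal}), $u$ is
orthogonal to the elements of $\cS$ that vanish on $[-a,b]$, so $u=\varphi_q$.
Taking $\varphi=\varphi_{q'}$ in (\ref{normal}) now gives $(Q_-+Q_+)q=\eta$.

\step{4}{Formula (\ref{law}) holds.}
Let $F(z_-,z_+)\ge0$ be measurable. The solution $(X,G)$ is almost surely
regular, so
\[
 \E[F;\ b>\varepsilon]=\E\int_OF\,\gamma(\xi)\,d\xi
 =\E\int_{T(O)}F\,\gamma(\xi(p))\,K\,dp\ .
\]
The second equality is the area formula for injective Lipschitz maps
\cite[Section 3.3]{EG}, together with Step 3. Now integrate first with respect
to $W_\circ$. By Step 2, the integrand depends on $(p,W_-)$ only through
$z_-=z_-(p,W_-)$, and we recognise the definition of $M^{y,\varepsilon}$ with
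$y=y(z_-)$. Thus
\[
 \E[F;\ b>\varepsilon]=\int M_-(dz_-)\int M^{y(z_-),\varepsilon}(dz_+)\,
 F(z_-,z_+)\,K(z_-,z_+)\ .
\]
Apply this with $\varepsilon=1/n$ to $F\mathbf 1_{B_n}$, sum over $n$, and use
$M_-=\int M_-^y\,dy$.
\qed

\noindent{\em Proof of Theorem \ref{main2} (i)}:
By (\ref{law}), the conditional law of $z_+$ given $z_-$ is proportional to
$K(z_-,z_+)\,M_+^{y(z_-)}(dz_+)$. By (\ref{K}), it depends on $z_-$ only through
$(y,a,D_-)=(Y(0),a(0),D(0))$. This is the conditional independence.

The process $(Y,a,D)$ is $\mathcal F_-$-measurable at negative times. At
positive times it is a function of $z_+$ and of its value at $0$, by
(\ref{ric}). So it has the Markov property at time $0$, and at every time by
stationarity.
\qed

We also obtain an analogue of the product formula mentioned in Example
\ref{ex-mon}.

\begin{co}\label{density}
The vector $Y(0)=(H,H',H'',H''')(0)$ has the density
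\[
 y\longmapsto\sum_{i=1}^5M_-^y(k_i^-)\,M_+^y(k_i^+)\ ,
\]
where, with $Q^{jk}_\pm$ the entries of $Q_\pm$,
\begin{align*}
 k^-&=(1,\ \det Q_-,\ Q_-^{00},\ Q_-^{11},\ -2Q_-^{01})\ ,\\
 k^+&=(\det Q_+,\ 1,\ Q_+^{11},\ Q_+^{00},\ Q_+^{01})\ .
\end{align*}
\end{co}

\pf
We have $K=\sum_ik_i^-k_i^+$. All these functions are positive, because
$Q_-^{01}<0<Q_+^{01}$. Integrate in (\ref{law}).
\qed

For part (ii) of the theorem we must exclude that the random quantities in
(\ref{K}) are degenerate. This rests on an elementary property of $R$.

\begin{lm}\label{level}
Let $U$ and $D$ be positive random variables, and assume that $U$ has no atoms.
There is at most one $c>0$ for which $R(c+U,D)$ is almost surely constant.
\end{lm}

\pf
The equation $R(\ell,D)=r$ implies $\ell>3r>0$ and
\[
 D=\frac{3r^2}{4(\ell-3r)}-\frac{\ell-r}4\ .
\]
Suppose that $R(c+U,D)=r$ and $R(c'+U,D)=r'$ almost surely. We obtain two
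rational functions of $U$ that agree at infinitely many points, and hence
everywhere. Their residues give $r=r'$, and then their poles give $c=c'$.
\qed

\begin{pr}\label{nofactor}
Almost surely, $D(0)$ and $z_+$ are not independent under their conditional
law given $(Y(0),a(0))$.
\end{pr}

\pf
We first show that the conditional law of $D(0)$ is almost surely not a point
mass. Otherwise $D(0)$ is a function of $(Y(0),a(0))$ on some event
$A\in\sigma\{Y(0),a(0)\}$ of positive probability. For some rational $s<0$, the
event
\[
 A'=A\cap\{\#(S\,\cap\,]s,0[\,)=1\}
\]
also has positive probability. Both $A'$ and the value of $D(0)$ on $A'$ are
determined by the path of $Y$ after time $s$. On the other hand, on $A'$,
\[
 D(0)=R\big(a(s)+b(s),D(s)\big)\ .
\]
Shift the time $s$ to $0$. We get a set $A''$ of paths $z_+$, of positive
probability, on which $R(a+b,D_-)$ is almost surely a function of $z_+$.

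Since $K>0$, the law (\ref{law}) has the same null sets as
$\int M_-^y\otimes M_+^y\,dy$. So there is a $y$ with $M_-^y\ne0$ and
$M_+^y(A'')>0$ such that, for $M_+^y$-almost every $z_+\in A''$, the function
$R(a+b(z_+),D_-)$ is $M_-^y$-almost everywhere constant. As $b$ has no atoms,
this happens for two different values of $b(z_+)$. As $a$ has no atoms, this
contradicts Lemma \ref{level}.

Now let $m^{y,a}$ be the conditional law of $D_-$ given $a$ under the normalised
measure $M_-^y$. By (\ref{law}) and (\ref{K}), the conditional law of
$(D_-,z_+)$ given $(y,a)$ is proportional to
\[
 \big(D_-+R(a+b,D_+)\big)\ m^{y,a}(dD_-)\
 \ell^2\Big(\frac\ell3+D_+\Big)M_+^y(dz_+)\ .
\]
If this is a product measure, then the first factor is almost everywhere the
product of a function of $D_-$ and a function of $z_+$. The identity
\[
 (d+r)(d'+r')-(d+r')(d'+r)=-(d-d')(r-r')
\]
shows that one of its two summands must then be almost everywhere constant. We
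have just seen that $D_-$ is not. By Lemma \ref{level}, for each $y$ the second
summand is $M_+^y$-almost everywhere constant for at most one value of $a$.
That value has probability zero, since $a$ has no atoms under $M_-^y$.
\qed

\noindent{\em Proof of Theorem \ref{main2} (ii)}:
The variable $D(0)$ is $\mathcal F_-$-measurable and $z_+$ is
$\mathcal F_+$-measurable, so the first claim follows from Proposition
\ref{nofactor}. It implies that $(Y,a)$ is not a Markov process. If $Y$ were
one, $\mathcal F_-$ and $\mathcal F_+$ would be conditionally independent given
$Y(0)$. They would remain so after adding the $\mathcal F_-$-measurable
variable $a(0)$ to the conditioning, which we have excluded.
\qed

\begin{re}
{\rm
The estimation of $k$-monotone functions leads to analogous processes, in which
the two equations of (\ref{sys}) have order $k$ (see Balabdaoui and Wellner
\cite{BW}). We expect their touch points to be isolated for every $k$, and the
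state vector to become Markovian after adding a matrix Riccati variable in
place of $(a,D)$. We have not proved this. For $k\ge3$ the distance $X$ to the
obstacle is twice differentiable, so Lemma \ref{exc} has no counterpart and the
touch points should move at first order when the noise is perturbed. The
derivative in Proposition \ref{deriv} would then no longer be a projection, and
the formula for $\lambda$ would need a correction.
\qed}
\end{re}

\end{document}
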